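# Lyapunov Spectrum Scaling near Free Propagation: a Third Class of Weakly Nonintegrable Dynamics

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Malishava's thesis sorts weakly nonintegrable lattices into short-range and long-range networks, using numerical Lyapunov spectra of a nonlinear unitary circuit. It leaves one integrable limit of that circuit unclassified: free propagation. We determine the scaling near this limit rigorously, for the deterministic map in thermal equilibrium.

At distance $\varepsilon$ from the limit, the Kolmogorov–Sinai entropy per site of the infinite chain is positive and of exact order $\varepsilon^{2/3}$. A finite fraction of the Lyapunov exponents have this order too, when the thermodynamic limit is taken before the long-time limit. The ergodization time of the actions is computed exactly and grows as $1/(2\varepsilon^2)$. The spectrum excludes the short-range class and the time scales exclude the long-range class. We also prove size-independent upper bounds on the entropy near the other two limits.

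# Chapter 1. Introduction

## 1.1 Motivation

Chaos and thermalization both slow down near an integrable limit. The thesis [1] distinguishes two ways in which this happens. Let $\rho$ be the rescaled index of a Lyapunov exponent, $T_\Lambda=1/\Lambda_{\max}$ the Lyapunov time, and $T_E$ the ergodization time of the actions.

- In a **long-range network (LRN)** there is a single time scale. The spectrum scales with $\Lambda_{\max}$, and $T_E\sim T_\Lambda$.
- In a **short-range network (SRN)** one has $T_E\gg T_\Lambda$, and the spectrum collapses as $\Lambda_{\max}e^{-\rho/\beta}$ with $\beta\to0$.

## 1.2 Recent developments

This classification has been extended numerically to higher dimensions, to random and quasiperiodic potentials, and to the FPUT and Toda chains [2–5]. These works retain the two classes.

For integrable systems driven by *external* noise of amplitude $\varepsilon$, the law $\Lambda\sim\varepsilon^{2/3}$ is well known. Lam and Kurchan derived it as a model of weak chaos [6], and the resulting separation of time scales is discussed in [7]. Proofs for noisy planar systems go from Pinsky and Wihstutz to recent work of Baxendale [8].

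For deterministic dynamics, positive metric entropy is known in hyperbolic lattices such as coupled cat maps [9]. It has recently been proved for the standard map at large parameter [10]. Both settings are far from integrability. Berger and Turaev obtain positive entropy through specially constructed small perturbations of surface maps [11].

In brickwork circuits, correlations on the edge of the light cone are given by a one-site transfer operator [12]. Lemma 1 below is a pathwise version of this fact, akin to the Burke property of integrable probability. We use it to control the many-body tangent dynamics.

## 1.3 Open questions

Section 2.4.1 of [1] considers the free propagation limit. It identifies neither the actions nor the scaling there, and suggests that this limit may form its own class. Moreover, we know of no proved two-sided scaling law for the spectrum of this circuit in any of its limits.

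## 1.4 Outline

Section 2.1 defines the model and states the results. Section 2.2 solves the dynamics of the actions. Section 2.3 proves matching bounds on the spectrum and the entropy. Section 2.4 treats the other two limits.

# Chapter 2. Thermalization of unitary maps close to integrability

## 2.1 Unitary maps

### 2.1.1 Model

Label the sites of both sublattices by one index $j$, on $\mathbb Z$ or on a ring of even length $N$. Put $c=\cos\theta$ and $s=\sin\theta$. The map of [1] is $F=G\circ L$, where $G(w)_j=e^{ig|w_j|^2}w_j$ and

$$(L\psi)_j=s^2\psi_{j\mp2}+c^2\psi_j+cs\,(\psi_{j+1}-\psi_{j-1}).\tag{1}$$

Upper signs refer to even $j$ and lower signs to odd $j$. Exchanging the two gate layers, as in Eq. (2.6) of [1], only shifts the labels by one site.

The matrix $L$ is real orthogonal and $F$ is symplectic. Both $L$ and $G$ preserve the Gibbs measure $\mu$, under which the $\psi_j$ are independent standard complex Gaussians with $\mathbb E|\psi_j|^2=1$. All averages refer to $\mu$. We fix $g>0$, and constants $C$ depend only on $g$ unless indicated.

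### 2.1.2 Integrable limits

The LRN limit is $g=0$ and the SRN limit is $\theta=0$. Free propagation is $\varepsilon=\pi/2-\theta=0$. Define

$$a=s^2,\qquad \sigma^2=1-a^2 .$$

Then $\sigma^2\sim2\varepsilon^2$, $cs\le\sigma$, and $1-a=c^2\le\sigma^2$.

In the co-moving variables $z_j(t)=\psi_{j\pm2t}(t)$ the map reads $z(t+1)=G(L_tz(t))$, with $L_t$ orthogonal and

$$(L_tz)_j=az_j+\sigma\xi_j,\qquad \sigma\xi_j=cs\,(A_tz)_j+c^2z_{j\pm2}.\tag{2}$$

Here $A_t$ is antisymmetric and couples only opposite parities. For even $j$,

$$(A_tz)_j=z_{j+4t+3}-z_{j+4t+1}.$$

At $\varepsilon=0$ the $z_j$ are uncoupled twist maps with actions $I_j=|z_j|^2$. For $\varepsilon>0$ each action has three partners per step, as in an SRN. However, *a pair of opposite parity is coupled at most once during any $N/4$ consecutive steps.*

### 2.1.3 Lyapunov spectrum and entropy

Let $\nu_1(X)\ge\nu_2(X)\ge\dots$ be the singular values of a real linear map $X$. On the ring define

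$$\Lambda_i(N,t)=\frac1t\,\mathbb E\log\nu_i(DF^t),\qquad K(N,t)=\frac1N\sum_{i=1}^N\Lambda_i(N,t).$$

By symplecticity, $\Lambda_1,\dots,\Lambda_N\ge0$. As $t\to\infty$ they tend to the averaged Lyapunov exponents of the ring. Taking $N\to\infty$ first is Sinai's form of the thermodynamic limit [13].

On the infinite chain, $F$ and the two-site shift generate a measure-preserving action of $\mathbb Z^2$. We denote its Kolmogorov–Sinai entropy [14] by $2h$. Thus $h$ is the entropy per site and per step. It does not depend on the order in which the space and time windows grow.

### 2.1.4 Main results

**Theorem 1 (free propagation).** *There are $C,\rho_0>0$ such that the following holds for all small $\varepsilon>0$.*

*(a) On the infinite chain, for almost every initial state,*

$$\frac1t\log\Big\|\frac{\partial\psi_{2t}(t)}{\partial\psi_0(0)}\Big\|\to\lambda,\qquad \lambda=(c_*+o(1))(g\varepsilon)^{2/3}\quad(\varepsilon\to0),$$

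*where $c_*=3^{1/3}\sqrt\pi\,\Gamma(4/3)/\Gamma(1/6)\approx0.41$. Moreover,*

$$\lambda/2\le h\le C\varepsilon^{2/3}.$$

*(b) Let $1/\varepsilon\le t\le N/8$ and $\rho=k/N$. Then*

$$C^{-1}\varepsilon^{2/3}\le K\le C\varepsilon^{2/3},$$

$$C^{-1}\varepsilon^{2/3}\le\Lambda_k\le C\varepsilon^{2/3}\rho^{-1/3}\qquad\text{if }\varepsilon\le\rho\le\rho_0,$$

$$C^{-1}\varepsilon^{2/3}\le\Lambda_1\le C\varepsilon^{2/3}\log N\qquad\text{if }\log N\le\varepsilon^{-1/2}.$$

*For the upper bounds, the condition $1/\varepsilon\le t\le N/8$ can be replaced by $N,t\ge1/\varepsilon$, including $t=\infty$.*

*(c) On the infinite chain, $\operatorname{Cov}(I_j(0),I_j(t))=e^{-t/T_E}$ exactly, with*

$$T_E=-\frac1{4\log\cos\varepsilon}\sim\frac1{2\varepsilon^2}.$$

**Theorem 2 (LRN and SRN limits).** *For all parameters, $K\le g$ and $h\le g$. For small $\theta>0$, $N\ge30$ and $t\ge1/\theta$, both $K$ and $h$ are at most $C\theta\log(1/\theta)$.*

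## 2.2 Observable dynamics

**Lemma 1.** *On the infinite chain, for each $j$, the variables $z_j(0),\xi_j(0),\xi_j(1),\dots$ are independent standard complex Gaussians. For even $j$, the $\xi_j(t)$ are functions of $(\psi_l(0))_{l>j}$ alone.*

*Proof.* Take $j=0$; odd $j$ is the mirror image. Let $\mathcal H_t$ be the $\sigma$-algebra generated by $\psi_l(t)$, $l>2t$. The variable $\sigma\xi_0(t)$ is row $2t+2$ of $L$, with column $2t$ deleted, applied to $\psi(t)$. It is therefore $\mathcal H_t$-measurable.

By (1), the rows $l>2t+2$ of $L$ are supported in columns $\ge2t+2$. Hence $\mathcal H_{t+1}\subset\mathcal H_t$. These rows are orthogonal to row $2t+2$ and vanish in column $2t$, so they are orthogonal to the linear form $\xi_0(t)$.

Since $\psi(t)$ has law $\mu$, the variable $\xi_0(t)$ is standard Gaussian and independent of $\mathcal H_{t+1}$. That $\sigma$-algebra determines all later $\xi_0$. Finally, $z_0(0)$ is independent of $\mathcal H_0$. ∎

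Each ray of the deterministic circuit is thus exactly a stationary Markov chain,

$$z(t+1)=G\big(az(t)+\sigma\xi(t)\big).\tag{3}$$

For even $j$, its first $t$ steps involve only the initial sites $j\le l<j+4t$. The same law therefore holds on the ring for $t\le N/4$.

Let $\Theta(t)=g\sum_{u=1}^tI(u)$, and let a hat denote multiplication by $e^{-i\Theta(t)}$. This phase is determined by the past of the ray. So the $\hat\xi(t)$ are again independent standard Gaussians, independent of $z(0)$, and

$$\hat z(t+1)=a\hat z(t)+\sigma\hat\xi(t).\tag{4}$$

In particular, $\mathbb E[I(t+1)-1\mid\text{past}]=a^2(I(t)-1)$. Since $\operatorname{Var}I=1$ and $a^2=\cos^4\varepsilon$, Theorem 1(c) follows.

With $q=a^2$, the variance of the finite time average studied in [1] is

$$\operatorname{Var}\Big(\frac1T\sum_{t<T}I(t)\Big)=\frac{1+q}{(1-q)T}-\frac{2q(1-q^T)}{(1-q)^2T^2}.\tag{5}$$

It is close to $1$ for $T\ll T_E$ and to $2T_E/T$ for $T\gg T_E$.

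## 2.3 Lyapunov spectrum scaling close to free propagation

### 2.3.1 Methods

Write

$$\ell_k(X)=\sum_{i\le k}\log\nu_i(X),\qquad [X]_k=\sum_{i\le k}\nu_i(X)^2 .$$

We use the standard inequalities [15]

$$\ell_k(XY)\le\ell_k(X)+\ell_k(Y),\qquad \sum_{i\le k}\nu_i(XY)\le\sum_{i\le k}\nu_i(X)\nu_i(Y),\tag{6}$$

$$\ell_k(1+X)\le\sum_{i\le k}\log(1+\nu_i(X))\le\sum_{j,l}\log(1+|X_{jl}|).\tag{7}$$

The last step in (7) is Rotfel'd's inequality. We also use two published theorems.

**Matrix inequality** [16]. For independent positive semidefinite matrices $T_j$ of dimension at most $N$,

$$\mathbb E\Big\|\sum_jT_j\Big\|\le2\Big\|\sum_j\mathbb ET_j\Big\|+C\log N\;\mathbb E\max_j\|T_j\|.\tag{8}$$

**Pesin's formula** [17]. Consider i.i.d. $C^2$ diffeomorphisms of $\mathbb R^d$ with an absolutely continuous stationary probability measure. Assume that the following are integrable:

- the logarithms of the absolute Jacobian determinant and of the norm of the inverse Jacobian;
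- the logarithms of the suprema of the second derivatives of the map and its inverse, over the unit ball around the point and its image respectively;
- the supremum over that ball of $\log^+$ of the derivative of each finite composition.

Then the entropy conditional on the maps equals the averaged sum of the positive Lyapunov exponents.

### 2.3.2 The exponent of a ray

By Lemma 1, $M_t=\partial z_j(t)/\partial z_j(0)$ is the Jacobian of (3) at fixed noise. The chain has a positive transition density and is therefore ergodic. Kingman's theorem gives, almost surely,

$$\lambda:=\lim_{t\to\infty}\frac1t\log\|M_t\|=\inf_t\frac1t\,\mathbb E\log\|M_t\|.\tag{9}$$

**Lemma 2.** *$\lambda=(c_*+o(1))(g\varepsilon)^{2/3}$.*

The proof adapts the rescaling and truncated corrector method of [8] to discrete time.

*Proof. Step 1: the corrector.* Put $\gamma_0=6^{1/3}\sqrt\pi/(2\Gamma(1/6))$, which is the constant of [8], and

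$$\varphi(R)=2\int_R^\infty(u-\gamma_0)e^{2(R^3-u^3)/3}du,\qquad V(y,Y)=\log|y|+\int_0^{Y/y}\varphi .$$

Since $\varphi'=2R^2\varphi-2(R-\gamma_0)$,

$$\big(Y\partial_y+\tfrac12y^2\partial_Y^2\big)V=\gamma_0 .\tag{10}$$

Integration by parts shows that $\varphi$ has the same termwise differentiable asymptotic series $R^{-1}+O(R^{-2})$ at $+\infty$ and at $-\infty$. Substituting $u=R+x$ and doing the Gaussian integral over $R$ gives

$$\text{p.v.}\int_{\mathbb R}\varphi=\sqrt{2\pi}\int_0^\infty\Big(\frac x2-\gamma_0\Big)x^{-1/2}e^{-x^3/6}dx=0 .$$

Hence $V$ extends smoothly across $y=0$ to $\mathbb R^2\setminus\{0\}$.

*Step 2: one time step.* Work in the frame (4) and drop the hats. Let $v$ be a tangent vector, $\tau=\sigma^{-2/3}$, $Y=2\tau\operatorname{Re}(\bar zv)$, and $Z=(v,Y)\in\mathbb R^3$. Primes denote the next time step. Exactly,

$$Y'=a^2Y+2a\tau^{-1/2}\operatorname{Re}(\bar\xi v),\qquad v'=av+ig\tau^{-1}z'Y'.$$

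Let $\Phi(z,Z)=\log|Z|+f(z,Z)$, where $f$ is smooth for $Z\ne0$, homogeneous of degree zero in $Z$, and compactly supported in $z$. Normalize $|Z|=1$ and put $P=1+|z|+|\xi|$. Then $z'-z=O(\tau^{-3/2}P)$, and

$$\Phi'-\Phi=\frac{2\operatorname{Re}(\bar\xi v)}{\sqrt\tau}\,\partial_Y\Phi+\frac{gY\partial_{iz}\Phi+2(\operatorname{Re}\bar\xi v)^2\partial_Y^2\Phi}{\tau}+O_f(\tau^{-3/2}P^4).$$

Here $\partial_{iz}$ is the derivative in $v$ along $iz$. When $P$ is below a small multiple of $\sqrt\tau$, this is Taylor's formula. Otherwise every term is within the stated error, because the step $Z\mapsto Z'$ and its inverse have norm at most $CP^2$.

Averaging over $\xi$,

$$\mathbb E_\xi(\Phi'-\Phi)=\tau^{-1}\mathcal L\Phi+O_f\big(\tau^{-3/2}(1+|z|)^4\big),\qquad \mathcal L=gY\partial_{iz}+|v|^2\partial_Y^2 .\tag{11}$$

*Step 3: the choice of $f$.* Let $0\le\chi\le1$ be a smooth function of $|z|$ with compact support in $(0,\infty)$. Write $v=(x+iy)z/|z|$. For the actual tangent vector, $x=Y/(2\tau|z|)$, which is $O_\chi(1/\tau)$ on the support of $\chi$.

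Choose $f$ so that, in the cone $|x|\le|Z|/2$,

$$\Phi=\chi\,V\big(y,(g|z|/2)^{1/3}Y\big)+(1-\chi)\log|Z|,$$

and so that $f=0$ wherever $\chi=0$. We have $|\mathcal L\log|Z||\le C(1+|z|)$. Together with (10), this gives

$$\mathcal L\Phi=\gamma_0(2g^2I)^{1/3}+O\big((1-\chi)(1+|z|)\big)+O_\chi(\tau^{-2}).$$

Take $v(0)$ uniform on the unit circle. Then $\mathbb E\log|v(t)|$ is within $\log2$ of $\mathbb E\log\|M_t\|$. Since $|v|\le|Z|\le(1+2\tau|z|)|v|$, the difference between $\mathbb E\Phi$ and $\mathbb E\log\|M_t\|$ is bounded in $t$.

Sum (11) over time and use $\mathbb EI^{1/3}=\Gamma(4/3)$:

$$\tau\lambda=\gamma_0(2g^2)^{1/3}\Gamma(4/3)+O\big(\mathbb E[(1-\chi)(1+|z|)]\big)+O_\chi(\tau^{-1/2}).$$

Let $\varepsilon\to0$, then $\chi\uparrow1$, and use $\sigma^2\sim2\varepsilon^2$. ∎

### 2.3.3 Lower bounds

**Lemma 3.** *If $k\le N/2-2t$, then $\sum_{i\le k}\Lambda_i(N,t)\ge k\lambda$. Also $h\ge\lambda/2$.*

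*Proof.* Consider the rays $j=0,2,\dots,2k-2$. Their domains of dependence do not wrap around the ring. So among these rays, $\partial z_j(t)/\partial z_l(0)=0$ for $l<j$.

Compress $DF^t$ to the leading input and output singular directions of each diagonal block $M_t^{(j)}$. The result is a triangular $k\times k$ matrix with determinant $\prod_j\|M_t^{(j)}\|$. Hence

$$\ell_k(DF^t)\ge\sum_j\log\|M_t^{(j)}\|,$$

and (9) gives the first claim.

For the second claim, take a finite partition of $\mathbb C$. Let $\mathcal P_j^t$ record the cells visited by ray $j$ during $t$ steps. The even rays to the right of an even $j$ are determined by $(\psi_l(0))_{l>j}$. The chain rule for the Shannon entropy $H$ and Lemma 1 give

$$H(\mathcal P_0^t\vee\mathcal P_2^t\vee\dots\vee\mathcal P_{2n-2}^t)\ge\sum_jH\big(\mathcal P_j^t\mid(\psi_l(0))_{l>j}\big)=n\,H\big(\mathcal P_0^t\mid\xi_0(\cdot)\big).$$

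Divide by $nt$ and let $n,t\to\infty$. The two-site shift and the step along a ray form a basis of $\mathbb Z^2$, so the limit on the left is at most $2h$. On the right, the supremum over partitions is the conditional entropy of the random maps (3).

These maps are diffeomorphisms with Jacobian determinant $a^2$ and a Gaussian stationary measure. Their derivatives, and those of their inverses and finite compositions, grow polynomially in $z$ and the noise. Pesin's formula therefore applies, and the conditional entropy is at least $\lambda$. ∎

### 2.3.4 Tangent vectors and an upper bound

We now turn to the full tangent map. Products of vectors are taken componentwise. Let $w=L_tz$ and $U=\operatorname{diag}(e^{ig|w_j|^2})$. The tangent equation is

$$v'=U(L_tv+igwJ'),\qquad J'=2\operatorname{Re}(\bar w\,L_tv).$$

Action–angle coordinates are singular at $z_j=0$. We avoid them by writing $v=u+izp$ with $p$ real, and by keeping $J=2\operatorname{Re}(\bar zu)$ as a separate variable. Consider the system

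$$J'=J+Wp+Qu,\qquad u'=U(L_tu+Bp),\qquad p'=p+gJ',\tag{12}$$

where

$$Bp=i\big(L_t(zp)-wp\big),\qquad Qu=2\operatorname{Re}(\bar w\,L_tu-\bar zu),\qquad W_{jl}=-2(L_t)_{jl}\operatorname{Im}(\bar w_jz_l).$$

Note that $Wp=2\operatorname{Re}(\bar w\,Bp)$. Substitution then shows that (12) preserves the relation $J=2\operatorname{Re}(\bar zu)$, and that $u+izp$ solves the tangent equation.

The maps $B$ and $Q$ couple each site to at most four sites. Their entries are bounded by $C\sigma$ times a sum of boundedly many $|z_l|$. Put $S_n=\sum_{t<n}W(t)$.

**Lemma 4.** *For integers $1\le\tau\le t$ and $1\le k\le N$,*

$$\sum_{i\le k}\Lambda_i(N,t)\le C\Big(\frac k\tau+\tau^2m_k+\frac kt\log\frac{2\tau N}k\Big),\tag{13}$$

*where*

$$m_k=\mathbb E[B]_k+\mathbb E[Q]_k+\tau^{-1}\max_{n\le\tau}\mathbb E[S_n]_k .$$

*Proof.* Use the Euclidean norm of $(\sqrt\tau\,u,\tau J,p)$. One step of (12) factors as $\mathcal E_t=\mathsf T\,\mathsf O\,\mathsf B\,\mathsf Q\,\mathsf N(W)$, where

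- $\mathsf N(X)$ adds $Xp$ to $J$;
- $\mathsf Q$ adds $Qu$ to $J$;
- $\mathsf B$ adds $L_t^{-1}Bp$ to $u$;
- $\mathsf O$ is the isometry $u\mapsto UL_tu$;
- $\mathsf T$ adds $gJ$ to $p$.

The map $\mathsf N(X)$ commutes with $\mathsf O$, $\mathsf B$ and $\mathsf Q$. With $S=S_{t+1}$, we obtain

$$\mathsf N(-S_{t+1})\,\mathcal E_t\,\mathsf N(S_t)=\big(\mathsf N(-S)\,\mathsf T\,\mathsf N(S)\big)\,\mathsf O\,\mathsf B\,\mathsf Q .$$

In the coordinates $(\tau J,p)$,

$$\mathsf N(-S)\,\mathsf T\,\mathsf N(S)=1+\frac g\tau\begin{pmatrix}-\tau S\\1\end{pmatrix}\begin{pmatrix}1&\tau S\end{pmatrix}.$$

By (6) and (7), $\ell_k$ of this factor is at most $g(k/\tau+\tau[S]_k)$.

The elementary bound $\sqrt\tau\,x\le\tau^{-1}+\tau^2x^2$ gives $\ell_k(\mathsf B)\le k/\tau+\tau^2[B]_k$, and likewise for $\mathsf Q$. Also $\ell_k(\mathsf N(S_n))\le k+\tau^2[S_n]_k$. The conjugations telescope, so for $n\le\tau$,

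$$\mathbb E\,\ell_k(\mathcal E_{n-1}\cdots\mathcal E_0)\le C(k+\tau^3m_k).$$

Split the $t$ steps into $\lceil t/\tau\rceil$ blocks. By invariance of $\mu$, each block obeys this bound after a relabeling of sites.

It remains to account for the initial map $v\mapsto(v,2\operatorname{Re}\bar zv,0)$ and the final map $(u,J,p)\mapsto u+izp$. Both have mean squared Hilbert–Schmidt norm at most $CN\tau^2$. Since $\ell_k(X)\le\frac k2\log(\|X\|_{HS}^2/k)$, Jensen's inequality gives the last term of (13). ∎

### 2.3.5 The bulk of the spectrum

Let $\tau\le\min(N/4,\sigma^{-2})$ and $n\le\tau$. A row of $S_n$ has three kinds of entries.

1. The diagonal entry is $2a\sigma\sum_{t<n}\operatorname{Im}(\bar z_j\xi_j)$. By Lemma 1 it is a martingale, with variance $2a^2\sigma^2n$.
2. There are $2n$ entries of opposite parity. Each is a *single* term with second moment at most $C\sigma^2$, because each such pair meets only once.
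3. There is one entry at $l=j\pm2$, with second moment at most $Cn^2\sigma^4$.

Thus $\mathbb E\|S_n\|_{HS}^2\le CN\sigma^2\tau$, and so $m_k\le CN\sigma^2$.

Now let $N,t\ge1/\varepsilon$ and $\rho=k/N\ge\varepsilon$. Choosing $\tau=\lceil(\rho/\sigma^2)^{1/3}\rceil$ in (13) gives

$$\sum_{i\le k}\Lambda_i\le CN(\varepsilon\rho)^{2/3}.\tag{14}$$

This proves the upper bounds on $K$ and $\Lambda_k$.

For $t\le N/8$ and $k_0=\lceil\rho_0N\rceil$, Lemma 3 and (14) give

$$\lfloor N/4\rfloor\lambda\le NK\le CN(\varepsilon\rho_0)^{2/3}+N\Lambda_{k_0}.$$

By Lemma 2, a small fixed $\rho_0$ makes $\Lambda_{k_0}\ge\lambda/10$. All the lower bounds in Theorem 1(b) follow.

### 2.3.6 The largest exponent

Here we need the operator norm of $S_n$. Put $\eta=\log N$ and $\tau=\lfloor\sigma^{-2/3}/\eta\rfloor$. Then $\tau\ge1$, $\sigma\tau\le1$, and $\sigma\sqrt\tau\,\eta\le1/\tau$.

*Reduction to free phases.* By Gaussian tail bounds, outside an event of probability at most $N^{-10}$ we have, for all $j$ and all $t\le\tau$,

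$$|z_j(t)|\le C\sqrt\eta,\qquad \Big|\sum_{u<t}\hat\xi_j(u)\Big|\le C\sqrt{\tau\eta}.$$

By Cauchy–Schwarz, the exceptional event contributes at most $CN\tau^2N^{-5}\le C\sigma^2$ to $\mathbb E\|S_n\|^2$. Off this event, (4) gives

$$|\hat z_j(t)-z_j(0)|\le C\sigma\sqrt{\tau\eta},\qquad |I_j(t)-I_j(0)|\le C/\tau .$$

Define the diagonal matrices

$$D_t=\operatorname{diag}\big(z_j(0)\,e^{i\Theta_j(t)-igI_j(0)t}\big).$$

They satisfy $\|D_t\|\le C\sqrt\eta$ and $\|D_{t+1}-D_t\|\le C\sqrt\eta/\tau$. Both $z_j(t)$ and $w_j(t)$ equal $(D_t)_{jj}e^{igI_j(0)t}$ up to $O(\sigma\sqrt{\tau\eta})$.

Replacing $\hat z_j(t)$ by $z_j(0)$ shows that the diagonal of $S_n$ is $O(\sigma\sqrt\tau\,\eta)$. The entries at $l=j\pm2$ obey the same bound. In the remaining entries, the above approximation of $z$ and $w$ costs $O(\sigma^2\sqrt\tau\,\eta)$ in operator norm per step. Therefore

$$S_n=-2cs\operatorname{Im}\sum_{t<n}D_t^*X_tD_t+O(\sigma\sqrt\tau\,\eta),\qquad (X_t)_{jl}=(A_t)_{jl}\,e^{ig(I_l(0)-I_j(0))t},$$

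with the imaginary part taken entrywise. Put $R_n=\sum_{t<n}X_t$. Summation by parts gives

$$\Big\|\sum_{t<n}D_t^*X_tD_t\Big\|\le C\eta\Big(\|R_n\|+\frac1\tau\sum_{t<n}\|R_t\|\Big).$$

*The free matrix.* The matrix $R_n$ is anti-Hermitian and couples only opposite parities. Its norm equals that of its even–odd block $R$.

Condition on the odd initial actions. The rows of $R$ are then independent, each with squared length at most $2\tau$. Let $t_{jl}$ be the step at which $j$ meets $l$. Since $I_j(0)$ is exponentially distributed, two nonzero entries of row $j$ satisfy

$$\big|\mathbb E\,\bar R_{jl}R_{jl'}\big|=\big|1+ig(t_{jl}-t_{jl'})\big|^{-1}.$$

Each meeting time occurs twice in a row, and each column has at most $2\tau$ nonzero entries. The absolute row sums of $\mathbb ER^*R$ are thus at most $C\tau\log(2\tau)$. Applying (8) to the rank-one matrices formed from the rows gives $\mathbb E\|R_n\|^2\le C\tau\eta$.

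It follows that $m_1\le C\sigma^2\eta^3$. By (13),

$$\Lambda_1\le C(\tau^{-1}+\tau^2\sigma^2\eta^3+\varepsilon\eta)\le C\varepsilon^{2/3}\log N .$$

This completes Theorem 1(b).

### 2.3.7 Kolmogorov–Sinai entropy

We bound $h$ by Ruelle's covering argument. The subgroup generated by $F^t$ and the shift by $2n$ sites has index $nt$, so its entropy is $2nt\,h$.

Partition each site into squares of side $\delta=2^{-m}$. These partitions have finite entropy and generate as $m\to\infty$. Hence $2nt\,h$ is at most the upper limit, as $\delta\to0$, of a conditional entropy: that of the squares at sites $0\le j<2n$ at time $t$, given the squares at sites $-2t\le j<2n+2t$ at time $0$.

This conditional entropy is at most the mean logarithm of the number of output cubes met by the image of an input cube. Put $N=2n+4t$. For small $\delta$ that number is at most $C^N\prod_i\max(1,\nu_i)$, where the $\nu_i$ are the singular values of the Jacobian. Polynomial bounds on the derivatives justify passing to the limit under the expectation.

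The Jacobian in question is a submatrix of $DF^t$ on the ring of length $N$. Therefore

$$h\le\frac N{2n}\Big(K(N,t)+\frac Ct\Big).\tag{15}$$

Insert (14) with $\rho=1$, then let $n\to\infty$ and $t\to\infty$. This gives $h\le C\varepsilon^{2/3}$. With Lemmas 2 and 3, Theorem 1 is proved. ∎

### 2.3.8 Discussion

The SRN law $e^{-\rho/\beta}$ with $\beta\to0$ would make the ratio of the exponents at $\rho_0/2$ and $\rho_0$ diverge. By Theorem 1(b) this ratio stays bounded. Equation (5) also lacks the $T^{-1/2}$ decay of SRN actions reported in [1].

The LRN relation $T_E\sim T_\Lambda$ fails as well, since

$$T_E/T_\Lambda\ge C^{-1}\varepsilon^{-4/3}.$$

For $N$ polynomial in $1/\varepsilon$ we obtain $T_E=T_\Lambda^{3+o(1)}$. The window $t\le N/8$ includes times far beyond $T_E$ once $N\gg\varepsilon^{-2}$.

## 2.4 Other integrable limits

We prove the bounds on $K$ in Theorem 2. Those on $h$ then follow from (15).

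### 2.4.1 Long-range network

At site $j$, the derivative of $G$ is a rotation composed with a shear of size $2g|w_j|^2$. The logarithm of its norm is $\operatorname{arsinh}(g|w_j|^2)\le g|w_j|^2$. Since $L$ is an isometry, (6) gives $K\le g$. It also gives $\Lambda_1\le g\,\mathbb E\max_j|w_j|^2\le g(1+\log N)$.

### 2.4.2 Short-range network

We work in the laboratory frame, with $w=L\psi$, $I_j=|\psi_j|^2$ and $v_j=\psi_j(J_j/(2I_j)+ip_j)$. The tangent map is

$$\frac{J_j'}{2|w_j|^2}+i(p_j'-gJ_j')=\sum_l\frac{L_{jl}\psi_l}{w_j}\Big(\frac{J_l}{2I_l}+ip_l\Big).\tag{16}$$

Fix a row $j$. Let $r=\min(1,\min|\psi_l|)$ and $\bar r=1+\max|\psi_l|$, both over $|l-j|\le10$. In this subsection $O(\cdot)$ may include a fixed power of $\bar r$.

Call $j$ *good* if $r\ge\sqrt\theta$ and $\bar r\le\theta^{-1/4}$. This fails with probability at most $C\theta$. Near a good site $|w_l|\ge r/2$, so (16) becomes

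$$J'=J+Wp+O(\theta/r)J,\qquad p'=p+gJ'+O(\theta/r)p+O(\theta/r^3)J.\tag{17}$$

Here $W_{jl}=-2L_{jl}\operatorname{Im}(\bar w_j\psi_l)$ has zero row sums, and the error terms are banded matrices.

*A frame adapted to resonances.* For $l=j\pm1$ put

$$b_{jl}=\bar\psi_j\psi_l,\qquad x_{jl}=e^{ig(I_l-I_j)}-1,\qquad d_{jl}^2=|x_{jl}|^2+\theta .$$

Then $W_{jl}=-2\theta(l-j)\operatorname{Im}b_{jl}+O(\theta^2)$. The entries of $W$ at distance two are $O(\theta^2)$.

Define a tridiagonal matrix $S$ with zero row sums, and weights $\omega_j$, by

$$S_{jl}=-2\theta(l-j)\frac{\operatorname{Im}(b_{jl}\bar x_{jl})}{d_{jl}^2},\qquad \omega_j=\sum_{l=j\pm1}\frac\theta{d_{jl}} .$$

We have $\theta/2\le\omega_j\le2\sqrt\theta$, and row $j$ of $S$ is $O(\omega_j)$.

In one step, $b'=(1+x)b+O(\theta)$ and $x'=x+O(\theta)$. As $d\ge\sqrt\theta$, it follows that

$$\frac{b'\bar x'}{d'^2}-\frac{b\bar x}{d^2}=\frac{b|x|^2}{d^2}+O(\theta/d^2)=b+O(\theta/d^2).$$

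So row $j$ of $W-S'+S$ is $O(\omega_j^2)$. Likewise $\omega_j'-\omega_j=O(\omega_j^2)$ and $\omega_j/\omega_j'=O(1)$.

Introduce $y$ by $J=\omega y+Sp$. Equation (17) gives

$$\omega'y'=\omega y+(W-S'+S)p+O(\theta/r)J-S'(p'-p).$$

Let $\bar\omega=\max_{|l-j|\le5}\omega_l$. Near $j$, the coefficients of $J$ and $J'$ in terms of $(y,p)$ are $O(\bar\omega)$. Write the step in the coordinates $(y,p)$ as $1+X$, where $X$ is banded. At a good site, the entries of $X$ are then

$$O\big(\bar\omega/r+\theta^{3/2}/r^3\big).\tag{18}$$

*Averaging.* For every fixed $m$,

$$\mathbb E\big[\bar r^{\,m}r^{-3};\,r\ge\sqrt\theta\big]\le C\theta^{-1/2},\qquad \mathbb E\big[\bar r^{\,m}/(r\,d_{l,l+1})\big]\le C\log(1/\theta).$$

For the second bound, use $1/r\le1+\sum_n1/|\psi_n|$. In each term, first integrate over one of $I_l,I_{l+1}$ that differs from $I_n$. Its polynomially weighted density modulo $2\pi/g$ is bounded, so this integral is at most $C\log(1/\theta)$. The remaining factor $1/|\psi_n|$ is integrable. Thus (18), restricted to good sites, has mean at most $C\theta\log(1/\theta)$.

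At any site, the entries of $X$ are at most $\theta^{-C}\Xi$, where

$$\Xi=\bar r^{\,C}\big/\min_{|l-j|\le10}(1,|\psi_l|,|w_l|)^3,\qquad \mathbb E\,\Xi^{1/2}\le C .$$

By Jensen's inequality, the bad event contributes at most $C\theta\log(1/\theta)$ to $\mathbb E\log(1+|X_{jl}|)$. Now (7) gives

$$\mathbb E\,\ell_N(1+X)\le CN\theta\log(1/\theta).$$

The change of frame and its inverse are banded and obey the same crude bound on their entries. They cost $CN\log(1/\theta)$ at each end of the time interval. By (6) and stationarity,

$$K(N,t)\le C(\theta+1/t)\log(1/\theta).$$

Theorem 2 follows. ∎

In particular, the fraction of exponents larger than $\delta\sqrt\theta$ is at most $C\delta^{-1}\sqrt\theta\log(1/\theta)$, uniformly in $N$ and also at $t=\infty$. This proves that the SRN spectrum collapses in units of $\theta^{1/2}$.

We take $\theta^{1/2}$ to be the scale of $\Lambda_{\max}$ measured in [1]. Section 2.3.2 there prints the power $1/2$ for $g$ and $3/2$ for $\theta$. Its accompanying discussion and the bound $\Lambda_1\le g(1+\log N)$ both indicate that the two were interchanged.

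# Chapter 3. Final remarks

Free propagation forms a third class of weakly nonintegrable dynamics. A finite fraction of the Lyapunov spectrum lies on one scale, as in an LRN. Yet the actions thermalize far more slowly than chaos develops, as in an SRN. The two diagnostics used in [1] therefore need not agree. The cause is the changing network: each action keeps meeting new partners, and these supply exactly independent noise although the dynamics is deterministic.

The exponent $2/3$ is sharp, both for the entropy and for a finite fraction of the spectrum. By Theorem 2, the entropy near the other two limits is asymptotically smaller at equal perturbation strength.

Our lower bounds concern the infinite chain and rings with $t\le N/8$. They do not cover $t\to\infty$ at fixed $N$, which is the regime of the $N=50$ data in [1]. We have not determined a limiting curve for the spectrum, nor whether the factor $\log N$ in the bound on $\Lambda_1$ can be removed. Lower bounds near the SRN and LRN limits remain open.

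# Bibliography

[1] M. Malishava, *Thermalization of Classical Weakly Nonintegrable Many-Body Systems*, Ph.D. thesis, arXiv:2211.01887; M. Malishava and S. Flach, Phys. Rev. Lett. 128, 134102 (2022).

[2] G. M. Lando and S. Flach, Phys. Rev. E 108, L062301 (2023).

[3] W. Zhang, G. M. Lando, B. Dietz and S. Flach, Phys. Rev. Research 6, L012064 (2024).

[4] X. Zhang, B. Dietz and S. Flach, arXiv:2607.14549.

[5] A. Patra and S. Flach, arXiv:2603.22806.

[6] K.-D. Nguyen Thu Lam and J. Kurchan, arXiv:1305.4503.

[7] T. Goldfriend and J. Kurchan, arXiv:1909.02145.

[8] M. Pinsky and V. Wihstutz, Stochastics 25, 43 (1988); P. Baxendale and L. Goukasian, Ann. Probab. 30, 101 (2002); D. Chemnitz and M. Engel, arXiv:2212.06547; P. Baxendale, arXiv:2606.11389.

[9] B. Gutkin, L. Han, R. Jafari, A. K. Saremi and P. Cvitanović, arXiv:1912.02940.

[10] OpenAI, *Positive Metric Entropy for the Standard Map at Large Parameters*, preprint (2026); S. Slijepčević, arXiv:2611.09361.

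[11] P. Berger and D. Turaev, arXiv:1704.02473.

[12] P. W. Claeys and A. Lamacraft, Phys. Rev. Research 2, 033032 (2020); A. Christopoulos, A. De Luca, D. L. Kovrizhin and T. Prosen, arXiv:2307.01786.

[13] Ya. G. Sinai, Int. J. Bifurcation Chaos 6, 1137 (1996).

[14] J.-P. Conze, Z. Wahrscheinlichkeitstheorie verw. Geb. 25, 11 (1972).

[15] R. Bhatia, *Matrix Analysis*, Springer (1997), Chapters III–IV.

[16] J. A. Tropp, *The expected norm of a sum of independent random matrices: an elementary approach*, in High Dimensional Probability VII (2016).

[17] M. Biskamp, *Pesin's formula for random dynamical systems on $\mathbb R^d$*, arXiv:1201.1191.
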